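# Generalized binomial edge ideals by permuting and sorting labels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rauh and Ay determined the reduced Gröbner basis of a generalized binomial edge ideal, and from it the radicality and primary decomposition of the ideal. We give a short proof of these results over any field. It rests on one fact: the transpositions along the edges of a connected graph generate the symmetric group. It uses no S-polynomials, no determinantal identities, no theorem on determinantal ideals, and no Nullstellensatz.

## 1. The theorems

Let $K$ be a field, let $d\ge2$, and let $G$ be a simple graph on a finite totally ordered set $V$. Write $G[Y]$ for the subgraph induced on $Y\subseteq V$. In $R=K[p_{ix}: i\in[d],\ x\in V]$ put
$$f^{ij}_{xy}=p_{ix}p_{jy}-p_{jx}p_{iy}.$$
The *generalized binomial edge ideal* $I_G$ is generated by the $f^{ij}_{xy}$ with $i,j\in[d]$ and $xy$ an edge of $G$.

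Fix any monomial order such that
$$p_{ix}p_{jy}>p_{jx}p_{iy}\qquad\text{whenever } i<j \text{ and } x<y. \tag{1}$$
The order used in [RA] is lexicographic, with $p_{ix}>p_{jy}$ if $i>j$, or if $i=j$ and $x>y$. It satisfies (1), because $p_{jy}$ is the largest of the four variables in (1).

Paths have distinct vertices. A path $\pi$ from $x$ to $y$ is *induced* if it has no chord. Equivalently, no proper subset of its vertices carries a path from $x$ to $y$. The path is *admissible* if it is induced, $x<y$, and none of its vertices $z$ satisfies $x<z<y$.

A map $\kappa$ from the vertices of $\pi$ to $[d]$ is *antitone* if $z<w$ implies $\kappa(z)\ge\kappa(w)$. It is *strictly antitone* if also $\kappa(x)>\kappa(y)$. For any map $\kappa$, let $u$ be the product of the $p_{\kappa(z)z}$ over the interior vertices $z$ of $\pi$, and put
$$L_{\pi,\kappa}=u\,p_{\kappa(y)x}\,p_{\kappa(x)y},\qquad T_{\pi,\kappa}=u\,p_{\kappa(x)x}\,p_{\kappa(y)y}.$$
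Thus $L_{\pi,\kappa}-T_{\pi,\kappa}=u\,f^{\kappa(y)\kappa(x)}_{xy}$.

**Theorem A** ([RA, §6], [R, Theorem 2]). *The reduced Gröbner basis of $I_G$ is*
$$\mathcal G=\{L_{\pi,\kappa}-T_{\pi,\kappa} : \pi\text{ admissible},\ \kappa\text{ strictly antitone}\}.$$

For $Y\subseteq V$, let $I_{G,Y}$ be generated by the variables $p_{ix}$ with $x\notin Y$ and the $f^{ij}_{xy}$ with $x,y$ in the same component of $G[Y]$. Call $Y$ *maximal* if every vertex outside $Y$ has neighbours in two different components of $G[Y]$.

**Theorem B** ([RA, §6], [R, Corollary 4 and Theorem 7]). *Every $I_{G,Y}$ is prime, and*
$$I_G=\bigcap_{Y\text{ maximal}}I_{G,Y}$$
*is the irredundant primary decomposition. In particular, $I_G$ is radical.*

**A misprint.** Our definition of "antitone" is that of the published version [R]. In [RA], an index range starting at $1$ instead of $0$ exempts the first vertex of $\pi$. Read literally, this gives a larger set. By the proof below, that set is still a Gröbner basis, but it need not be reduced. For the path $2,1,3$ it contains both $f^{12}_{13}$ and $p_{11}f^{12}_{23}$.

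## 2. Earlier proofs, and what is new

For $d=2$, Theorem A is due to Herzog, Hibi, Hreinsdóttir, Kahle and Rauh [HHHKR] and to Ohtani [O]. Both check S-pairs case by case. Theorem B for $d=2$ is in [HHHKR].

For general $d$, the proof of Theorem A in [RA, R] has three steps:

1. An induction using a three-term identity among minors shows that $\mathcal G\subseteq I_G$.
2. The S-pair of two labelled paths is reduced to zero, and Buchberger's criterion is applied.
3. A comparison of endpoints and labels shows that $\mathcal G$ is reduced.

Theorem B is then deduced from Theorem A. This uses the radicality criterion for squarefree initial ideals, the primality of the ideal of all $2$-minors, the Nullstellensatz, and a change of field based on [ES].

Conca, De Negri and Welker [CDW] recently gave another approach. They prove the stronger property that $I_G$ is Cartwright–Sturmfels, and describe its initial ideals in terms of connected vertex sets. Their proof uses the Cartwright–Sturmfels theorem on the ideal of all $2$-minors, an induction with Laplace expansions, and Buchberger's criterion. It does not identify the reduced basis.

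**What is new** is the proof. We first describe $I_G$ as a vector space, for every $d$, by a direct permutation argument (Lemma 1). This lemma replaces the induction, the S-pairs, and all the outside results listed above. We also observe that the conditions defining $\mathcal G$ say exactly that a monomial along an induced path has only one out-of-order pair, formed by its ends (Lemma 3). This makes reducedness immediate. Theorem B follows from Lemma 1 alone, independently of Theorem A.

Several ingredients have precedents.

- For $d=2$, Badiane, Burke and Sköldberg [BBS, Lemmas 2.3 and 2.4] prove the binomial case of Lemma 1, but they deduce it from the Gröbner basis theorem.
- A direct argument for $d=2$, moving exponents along a spanning tree, appears in a Hilbert series computation in [C].
- Sorted monomials are classical for $2$-minors (see [S]) and occur in step 2 of [RA, R].
- Choosing a minimal offending path is an idea from [RA, R] and [BBS].

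## 3. Proof of Theorem A

Write a monomial as $m=p_{i_1x_1}\cdots p_{i_Nx_N}$, with repetitions allowed. Regard the $k$th factor as a *label* $i_k$ placed at the vertex $x_k$. The *support* of $m$ is $Y=\{x_1,\dots,x_N\}$. The factors placed in one component of $G[Y]$ form a *block*.

Write $m\sim m'$ if $m'$ arises from $m$ by permuting the labels within each block. Equivalently, $m$ and $m'$ have the same number of factors at each vertex and the same multiset of labels on each component of $G[Y]$. This is an equivalence relation with finite classes.

**Lemma 1.** *A polynomial lies in $I_G$ if and only if its coefficients sum to zero on every class.*

*Proof.* The claim is that $I_G$ is the $K$-span of the differences $m-m'$ with $m\sim m'$.

The ideal is spanned by the monomial multiples of its generators. These are exactly the differences $m-m'$ in which $m'$ arises from $m$ by swapping the labels of two factors at adjacent vertices. Such factors lie in one block, so $m\sim m'$.

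Conversely, fix $x_1,\dots,x_N$, and join two indices $k\neq l$ if $x_k$ and $x_l$ are equal or adjacent. The components of this graph on $[N]$ are the blocks. Whatever the labels are, swapping them at two joined indices leaves the monomial unchanged modulo $I_G$. The transpositions along the edges of a connected graph generate all permutations of its vertices, since $(a\,c)=(a\,b)(b\,c)(a\,b)$ yields every transposition by induction on distance. Hence $m\sim m'$ implies $m-m'\in I_G$. ∎

A *rise* is a pair of factors $p_{ix},p_{jy}$ with $i<j$ and $x<y$.

**Lemma 2.** *The leading monomial of a nonzero $f\in I_G$ has a rise within one of its blocks.*

*Proof.* Call a monomial *sorted* if none of its blocks contains a rise. List the factors of a block by increasing vertex, breaking ties by decreasing label. If there is no rise, the labels weakly decrease along this list, so they are determined by their multiset. Each class therefore contains at most one sorted monomial.

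By (1), swapping the labels of a rise makes a monomial smaller. So the least monomial of each class is sorted, and it is the only sorted one. The leading monomial of $f$ is not least in its class, because by Lemma 1 another member of that class occurs in $f$. ∎

**Lemma 3.** *Let $\pi$ be an induced path from $x$ to $y$, with $x<y$, and let $\kappa(x)>\kappa(y)$. Then $\pi$ is admissible and $\kappa$ is antitone if and only if the two end factors form the only rise of $L_{\pi,\kappa}$.*

*Proof.* The end factors are $p_{ix}$ and $p_{jy}$, where $i=\kappa(y)<j=\kappa(x)$. An interior factor $p_{cz}$ forms a rise with neither of them if and only if
$$(z<x\text{ and }c\ge j)\quad\text{or}\quad(z>y\text{ and }c\le i). \tag{2}$$
Indeed, the remaining position $x<z<y$ would require both $c\le i$ and $c\ge j$.

Condition (2) for all interior factors says exactly that $\pi$ is admissible and that $\kappa$ is antitone on every pair of vertices that includes an end. On a pair of interior vertices, being antitone is the same as not forming a rise. ∎

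**Proof of Theorem A.** Let $L-T=L_{\pi,\kappa}-T_{\pi,\kappa}\in\mathcal G$. The monomial $L$ is a single block, and $T$ arises from it by swapping the labels of a rise. So $L-T\in I_G$ by Lemma 1, and its leading term is $L$ by (1).

*$\mathcal G$ is a Gröbner basis.* Let $m$ be the leading monomial of a nonzero element of $I_G$. By Lemma 2, $m$ has a rise $p_{ix},p_{jy}$ whose vertices are joined by a path $\pi$ inside the support of $m$. Choose the rise and the path together so that $\pi$ is as short as possible. Then $\pi$ is induced.

Put $\kappa(x)=j$ and $\kappa(y)=i$. At each interior vertex $z$, choose any factor of $m$ and let $\kappa(z)$ be its label. Then $L_{\pi,\kappa}$ divides $m$. Any rise of $L_{\pi,\kappa}$ other than its end factors would be joined by a proper subpath of $\pi$, contrary to minimality. By Lemma 3, $L_{\pi,\kappa}$ is the leading monomial of an element of $\mathcal G$.

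*$\mathcal G$ is reduced.* Let $L-T$ and $L'-T'$ be the elements given by $(\pi,\kappa)$ and $(\pi',\kappa')$. Since $\kappa$ is antitone, $T$ has no rise. Since $L'$ has one, $L'$ does not divide $T$.

Suppose that $L'$ divides $L$. By Lemma 3, $L$ has only one rise, so $L'$ and $L$ have the same end factors. Thus $\pi'$ joins the ends of $\pi$ using only vertices of $\pi$. As $\pi$ is induced, $\pi'=\pi$. Hence $L'=L$ and $\kappa'=\kappa$. ∎

## 4. Proof of Theorem B

For $Y\subseteq V$, take new variables $t_x$ for $x\in Y$, and $s_{iC}$ for $i\in[d]$ and $C$ a component of $G[Y]$. Define a $K$-algebra map $\varphi_Y:R\to K[s,t]$ by
$$\varphi_Y(p_{ix})=\begin{cases}s_{iC}\,t_x&\text{if $x$ lies in the component $C$},\\ 0&\text{if }x\notin Y.\end{cases}$$
For a monomial with support contained in $Y$, the image records exactly the number of factors at each vertex and the multiset of labels on each $C$. All other monomials map to zero.

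*Primality.* Let $H$ be the graph on $Y$ obtained by completing each component of $G[Y]$ to a clique. Every nonempty subset of a clique is connected. So two monomials of $K[p_{ix}:x\in Y]$ have the same image exactly when they are equivalent with respect to $H$. By Lemma 1 for $H$, the kernel of $\varphi_Y$ on this subring is $I_H$. Therefore
$$\ker\varphi_Y=(p_{ix}:x\notin Y)+I_HR=I_{G,Y}.$$
This ideal is prime because $K[s,t]$ is a domain.

*The intersection over all $Y$.* An edge of $G$ either has an end outside $Y$ or lies in one component of $G[Y]$. Hence $I_G\subseteq I_{G,Y}$.

Conversely, let $f$ lie in every $I_{G,Y}$. Take a class of monomials for $G$, and let $Y$ be the common support of its members. The class consists exactly of the monomials that $\varphi_Y$ sends to one particular monomial $\mu$. The sum of the coefficients of $f$ on the class is therefore the coefficient of $\mu$ in $\varphi_Y(f)$, which is zero. By Lemma 1, $f\in I_G$. Thus
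$$I_G=\bigcap_{Y\subseteq V}I_{G,Y}.$$

*Removing redundant terms.* If $Y$ is not maximal, some $x\notin Y$ has neighbours in at most one component of $G[Y]$. Adding $x$ then merges no components, so comparing generators gives $I_{G,Y\cup\{x\}}\subseteq I_{G,Y}$. Repeating this shows that the maximal sets suffice in the intersection.

Now let $Y$ be maximal, and suppose that $I_{G,Z}\subseteq I_{G,Y}$. Then $\varphi_Y$ kills $p_{1x}$ for every $x\notin Z$, so $Y\subseteq Z$. A vertex of $Z\setminus Y$ would have neighbours $y,z$ in different components $C,D$ of $G[Y]$. We would then have $f^{12}_{yz}\in I_{G,Z}$, although
$$\varphi_Y(f^{12}_{yz})=t_yt_z\,(s_{1C}s_{2D}-s_{2C}s_{1D})\ne0.$$
Hence $Z=Y$. The primes indexed by maximal sets are therefore pairwise incomparable, so their intersection is irredundant. ∎
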